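# Profile Estimation for Network and Panel Binary Choice Models with Fixed Effects and an Unknown Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers binary outcomes observed on $N$ pairs, such as the links of a network or the entries of a long panel. Each member of a pair has its own fixed effect, and the error distribution is unknown. The model is known to be identified, but the available estimators of the regression coefficient either converge slowly or need a special regressor. We construct a profile B-spline estimator that is $\sqrt N$-consistent, asymptotically normal, free of incidental parameter bias and semiparametrically efficient. No special regressor is needed, and all covariates may be discrete. Each fixed effect is estimated with the asymptotic variance that would apply if all other parameters were known. The link function is estimated at the optimal rate for a regression with known indices. The computation uses only isotonic regression, convex least squares and monotone scalar equations.

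## 1. Introduction

Data indexed by pairs are common in economics, sociology and biology. Examples are friendships between people, trade between countries and the decisions of households in successive years. Some members of a population have positive outcomes far more often than others, for reasons that are unobserved and correlated with the covariates. The usual remedy is to give every member a fixed effect. This leads to the model
$$
Y_{ij}=1\{\nu_{ij}\le U_{ij}\},\qquad U_{ij}=X_{ij}+Z_{ij}^T\theta_0+A_i+A_j. \tag{1.1}
$$
Here $X_{ij}\in\mathbb R$ and $Z_{ij}\in\mathbb R^d$ are covariates, and $A_1,\dots,A_n$ are the fixed effects of $n$ nodes. The errors $\nu_{ij}$ are independent with an unknown distribution function $F$. The coefficient of $X_{ij}$ is set to one to fix the scale.

We treat two layouts together. In a *network*, the nodes form one group and all pairs are observed. In a *panel*, the nodes form two groups of comparable sizes, units and periods, and all unit–period pairs are observed. Observed pairs are called dyads. Their number $N$ is of order $n^2$.

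Model (1.1) extends two well-studied models. When $F$ is known, it is the degree heterogeneity model of Graham (2017), Dzemski (2019) and Yan et al. (2019), or the two-way panel model of Fernández-Val and Weidner (2016). The maximum likelihood estimator of $\theta_0$ is then $\sqrt N$-consistent, with a bias of the same order as its standard deviation. When the fixed effects are absent, (1.1) is the single-index model, for which Ichimura (1993) and Klein and Spady (1993) gave root-$N$ and efficient estimators.

Much less is known when both features are present. Gao (2020) proved identification in networks, and Mugnier and Wang (2022) did so in large panels. Toth (2017) gave a consistent estimator with a nonparametric rate. Gao, Li and Xu (2023) and Zeleneev (2026) obtained consistent estimators in related models with nonadditive heterogeneity. Candelaria (2020) and Qu et al. (2024) proved asymptotic normality by means of a special regressor, that is, a continuous covariate with large support that is conditionally independent of the unobservables. For two-period panels, Chamberlain (2010) showed that the parametric rate is possible only in the logistic case.

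To our knowledge, two questions have remained open. Can $\theta_0$ be estimated at rate $\sqrt N$ without a special regressor? Can the semiparametric information bound be attained? We answer both affirmatively.

Our starting point is the profile B-spline method that Tang, Kong, Ruppert and Karunamuni (2017) developed for a functional single-index model. They sweep a growing block of linear nuisance variables out of the response, the covariates and the spline basis, and then profile out the spline coefficients. They undersmooth for the parametric part and use a second set of knots for the link. We follow this plan, with node indicators in place of their principal component scores.

Three difficulties are new. First, the nuisance block lies inside the unknown link, so a uniformly accurate pilot index is needed. Second, the block has dimension of order $\sqrt N$, so the linearization error is not negligible. Third, the $N$ indices are built from only $n$ node variables, and their density typically vanishes at the ends of its support.

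Several other tools are borrowed. The first pilot uses the Isotron iteration of Kalai and Sastry (2009); see also Kakade et al. (2011). Regression on a transformed response and the compactness argument in Lemma A.1 go back to Breiman and Friedman (1985). Node-by-node refinement is familiar from community detection (Gao, Ma, Zhang and Zhou, 2017). Spending a vanishing part of the sample on pilots is due to Bickel (1982). Independent subsamples are used to remove second-order bias by Newey and Robins (2018) and, in parametric fixed effects models, by Bonhomme, Jochmans and Weidner (2024).

Section 2 constructs the estimators and Section 3 states their properties. Section 4 discusses the scope of the results. The Appendix contains the proofs.

## 2. Profile B-spline estimation

We write $e=ij$ for a dyad and apply functions to vectors entrywise. A vector in $\mathbb R^n$ is *centered* if it sums to zero over each group. A common shift of the fixed effects in a group can be absorbed into $F$. We therefore let $a_i$ be $A_i$ minus its group mean, let $\bar A$ be the average of $A_i+A_j$ over the dyads, and put
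$$
\eta_e=X_e+Z_e^T\theta_0+a_i+a_j=U_e-\bar A,\qquad g(u)=F(u+\bar A).
$$
The targets are $\theta_0$, $a$ and $g$. Set $\mu_e=g(\eta_e)$ and $\varepsilon_e=Y_e-\mu_e$. Let $\mathcal L$ be the space of index increments
$$
\Delta_e=Z_e^Tb+\alpha_i+\alpha_j,\qquad b\in\mathbb R^d,\quad \alpha\text{ centered}.
$$
We identify $\Delta$ with $(b,\alpha)$ and write $\|\Delta\|_{\mathcal L}^2=|b|^2+n^{-1}\sum_i\alpha_i^2$.

Let $L=5+\log n$. Assign the dyads independently at random to folds $E_0,\dots,E_4$, with probabilities $\pi_1=\dots=\pi_4=1/L$ and $\pi_0=1-4/L$.

Indices in sparsely populated regions will be trimmed. Divide the line into cells $[mr,(m+1)r)$, $m\in\mathbb Z$, of length $r=n^{-9/20}$. Given $x\in\mathbb R^N$, call a cell *heavy* if it contains at least $Nr/L$ entries of $x$. Let $\mathcal U(x)$ be the longest interval made of consecutive heavy cells.

Suppose that folds $E_1$ and $E_2$ have produced a pilot link $\bar g$ and a pilot index
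$$
\tilde\eta_e=X_e+Z_e^T\bar\theta+\tilde a_i+\tilde a_j,\qquad \tilde a\text{ centered}.
$$
Then $\Delta^0=\eta-\tilde\eta$ belongs to $\mathcal L$, and a Taylor expansion gives
$$
Y=\bar g'(\tilde\eta)\Delta^0+g(\tilde\eta)+R+\varepsilon+O(|\Delta^0|^3), \tag{2.1}
$$
where
$$
R=\{g'(\tilde\eta)-\bar g'(\tilde\eta)+\tfrac12g''(\tilde\eta)\Delta^0\}\Delta^0. \tag{2.2}
$$
Apart from the remainders, (2.1) is a partially linear model with a growing linear block.

Call a dyad *retained* if $\tilde\eta_e\in\mathcal U(\tilde\eta)$. Put $\sigma_e^2=\bar g(\tilde\eta_e)\{1-\bar g(\tilde\eta_e)\}$ and
$$
(y,y')_k=\frac1{\pi_kN}\sum_{e\in E_k\text{ retained}}y_ey_e'/\sigma_e^2 .
$$
Let $s\ge3$ be the smoothness of $F$ in Assumption 3 below. Let $\mathcal S_K$ be the span of the B-splines of degree $\lceil s\rceil$ whose knots divide $\mathcal U(\tilde\eta)$ into $K$ equal parts. For $\Delta\in\mathcal L$ and $\varphi\in\mathcal S_K$ set
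$$
M(\Delta,\varphi)=\bar g'(\tilde\eta)\Delta+\varphi(\tilde\eta).
$$
The *profile fit* of a response $y$ on fold $k$ is
$$
\mathcal P_{k,K}\,y=\arg\min_{\Delta,\varphi}\ \big(y-M(\Delta,\varphi),\,y-M(\Delta,\varphi)\big)_k. \tag{2.3}
$$
To compute it, sweep the node columns out of $y$, $\bar g'(\tilde\eta)Z$ and the spline basis, and eliminate the spline coefficients for fixed $b$. If $V$ is the residual of $\bar g'(\tilde\eta)Z$ after these two projections, the profiled criterion is minimized at
$$
b=(V,V^T)_k^{-1}(V,y)_k. \tag{2.4}
$$

Put $K_1=\lceil n^{2/(2s+1)}\rceil$ and $K_0=\lfloor n^{2/5}\rfloor$. The complete procedure has five steps.

**Step 1.** Let $\Pi$ be the orthogonal projection of $\mathbb R^{E_1}$ onto the span of $X$, the components of $Z$ and the node indicators. Start from $x^0=0$. For $t=0,\dots,n-1$, let $p^t$ be the nondecreasing least squares regression of $Y$ on $x^t$ over $E_1$, and put
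$$
x^{t+1}=x^t+L^{-1}\Pi(Y-p^t).
$$
Let $p$ be the $p^t$ with the smallest residual sum of squares.

**Step 2.** Minimize
$$
\sum_{e\in E_1}\{H(p_e)-X_e-Z_e^T\theta-\alpha_i-\alpha_j\}^2
$$
over $\theta$, centered $\alpha$ and cubic splines $H$. The spline has knots at the multiples of $n^{-1/6}$, is affine on each side of $[-1,2]$, and satisfies $L^{-1}\le H'\le L$ and $|H''|,|H'''|\le L$. Denote a minimizer by $(\bar\theta,\bar a,\bar H)$ and its index by $\bar\eta$. Put $\bar g=\bar H^{-1}$.

**Step 3.** For each node $i$, rank its partners $j$ in $E_2$ by $\bar\eta_{ij}$. Discard the lowest and highest quarters, leaving a set $\mathcal J_i$. Let $t_i$ solve
$$
\sum_{j\in\mathcal J_i}\{Y_{ij}-\bar g(\bar\eta_{ij}+t_i)\}=0 .
$$
Center the vector $(\bar a_i+t_i)$ to obtain $\tilde a$, and hence $\tilde\eta$.

**Step 4.** For $k=3,4$, compute $(\Delta^{(k)},g_{(k)})=\mathcal P_{k,K_1}Y$. Estimate (2.2) by
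$$
\hat R=Q\,\Delta^{(4)},\qquad Q=g_{(3)}'(\tilde\eta)-\bar g'(\tilde\eta)+\tfrac12\bar g''(\tilde\eta)\Delta^{(3)}. \tag{2.5}
$$

**Step 5.** Compute $\mathcal P_{0,K_0}(Y-\hat R)$. With $(\hat b,\hat\alpha)$ and $V$ taken from this fit, set
$$
\hat\theta=\bar\theta+\hat b,\qquad \hat a=\tilde a+\hat\alpha,\qquad \hat\Omega=(V,V^T)_0 .
$$
Let $\hat g$ be the spline component of $\mathcal P_{0,K_1}(Y-\hat R)$.

If a step is not well defined, the estimators are set to zero. The proofs show that this has vanishing probability.

**Remark 2.1.** A fixed effect cannot be estimated faster than $n^{-1/2}$. The quadratic term in (2.2) is thus generally at least of order $1/n\asymp N^{-1/2}$, which is the incidental parameter problem. The two factors in (2.5) come from different folds, so their errors are conditionally independent and their product adds no bias of that order.

## 3. Asymptotic properties

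We write $(X,Z,U)$ for the variables of a generic dyad, whose nodes are labeled 1 and 2.

**Assumption 1.** There are mutually independent variables $\omega_i$, $\zeta_{ij}$ and $\nu_{ij}$, whose laws do not depend on $n$. The $\omega_i$ are identically distributed within each group, the $\zeta_{ij}$ are identically distributed, and $\nu_{ij}\sim F$. The pair $(X_{ij},Z_{ij})$ is a fixed bounded function of $(\omega_i,\omega_j,\zeta_{ij})$, symmetric in the two nodes for a network. Within each group, $A_i$ is a fixed bounded function of $\omega_i$ with mean zero. For a panel, the proportion of units among the nodes stays in a compact subset of $(0,1)$.

**Assumption 2.** The index $U$ has a density $f$ that vanishes outside a bounded open interval $O$ and is bounded away from zero on compact subsets of $O$. The conditional densities of $U$ given $\omega_1$ and given $\omega_2$ are uniformly bounded.

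**Assumption 3.** On a neighborhood of the closure of $O$ we have $0<F<1$ and $F'>0$, and $F$ is Hölder smooth of order $s\ge3$. For $s=3$ this means that $F''$ is Lipschitz.

Call a random variable *additive* if it equals $\alpha_1(\omega_1)+\alpha_2(\omega_2)$ for square integrable $\alpha_1,\alpha_2$.

**Assumption 4.** If $E\varphi^2(U)<\infty$ and $Z^Tb+\varphi(U)$ is additive, then $b=0$ and $\varphi(U)$ is almost surely constant.

Assumption 1 lets the fixed effects depend on the covariates. Assumption 2 places no smoothness condition on the design and lets $f$ vanish at any speed at the ends of $O$. Assumption 4 says that a change of the link cannot imitate a change of the other parameters. The next result gives primitive conditions for Assumptions 2 and 4.

**Proposition 3.1.** *Let Assumption 1 hold, and suppose that no nonzero linear combination of $(X,Z)$ is additive. Suppose that one of the following holds for some $\ell>0$.*

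*(a) We have $\omega_i=(\xi_i,v_i)$ and $A_i=m(\xi_i)+v_i$, and the covariates do not involve the $v_i$. Given $\xi_i$, the variable $v_i$ has a density on $(-\ell,\ell)$ lying between two positive constants. In this case put $W=U-v_1-v_2$.*

*(b) We have $X=m(\omega_1,\omega_2,Z)+v$. Given $(\omega_1,\omega_2,Z)$, the variable $v$ has a density on $(-2\ell,2\ell)$ lying between two positive constants. In this case put $W=U-v$.*

*If every gap in the support of $W$ is shorter than $4\ell$, then Assumptions 2 and 4 hold.*

In case (a) all covariates may be discrete, for example indicators that two people have the same sex or the same occupation. In case (b) the fixed effects may have any bounded distribution.

Let $w=F'^2/\{F(1-F)\}$. By Lemma A.1, the sums of an additive variable and a function of $U$ form a closed subspace of $L_2$. Let
$$
\tilde Z=Z-\alpha_1^*(\omega_1)-\alpha_2^*(\omega_2)-\psi^*(U)
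$$
be the residual of $Z$ after projection on this subspace with weight $w(U)$. We take $\alpha_1^*$ and $\alpha_2^*$ to have mean zero; for a network they coincide. Put
$$
\Omega_0=E\{w(U)\tilde Z\tilde Z^T\}.
$$

The first theorem concerns the pilot index.

**Theorem 3.1.** *Under Assumptions 1 to 4, there is a constant $C$ such that $\max_e|\tilde\eta_e-\eta_e|\le L^Cn^{-1/2}$ with probability tending to one.*

The main result is the following.

**Theorem 3.2.** *Under Assumptions 1 to 4, $\Omega_0$ is positive definite, $\hat\Omega\to\Omega_0$ in probability, and*
$$
\sqrt N(\hat\theta-\theta_0)=\Omega_0^{-1}\frac1{\sqrt N}\sum_e\frac{F'(U_e)}{\mu_e(1-\mu_e)}\tilde Z_e\varepsilon_e+o_p(1)\ \to_d\ N(0,\Omega_0^{-1}). \tag{3.1}
$$

To state efficiency, take bounded mean-zero $\mathbb R^d$-valued functions $\alpha$, one for each group, and a smooth compactly supported $\psi:\mathbb R\to\mathbb R^d$. For $t\in\mathbb R^d$, consider model (1.1) with the parameters
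$$
\theta_0+\frac t{\sqrt N},\qquad A_i-\frac{t^T\alpha(\omega_i)}{\sqrt N},\qquad u\mapsto F\Big(u-\frac{t^T\psi(u)}{\sqrt N}\Big). \tag{3.2}
$$
An estimator is *regular* if $\sqrt N$ times its error has the same limit law under all such sequences.

**Theorem 3.3.** *Under Assumptions 1 to 4, the limit law of any regular estimator of $\theta_0$ is the convolution of $N(0,\Omega_0^{-1})$ with some probability law. The estimator $\hat\theta$ is regular, and hence efficient.*

We next consider the fixed effects. Let $D_i$ be the sum of $\bar g'(\tilde\eta_e)^2/\sigma_e^2$ over the retained dyads of $E_0$ that contain $i$.

**Theorem 3.4.** *Under Assumptions 1 to 4, $\max_i|\hat a_i-a_i|=O_p\{(\log n/n)^{1/2}\}$. For each fixed $i$,*
$$
D_i^{1/2}(\hat a_i-a_i)\to_dN(0,1),\qquad D_i\Big/\sum_jw(U_{ij})\to_p1 .
$$

The sum $\sum_jw(U_{ij})$, taken over all partners of $i$, is the Fisher information for the effect of node $i$ when $F$, $\theta_0$ and the other effects are known.

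**Theorem 3.5.** *Under Assumptions 1 to 4, for every compact interval $J\subset O$,*
$$
\int_J\{\hat g(u)-g(u)\}^2du=O_p\big(N^{-2s/(2s+1)}\big).
$$

**Remark 3.1.** This is the optimal rate of Stone (1982) for $N$ observations with known indices. The error of $\hat g$ is of much smaller order than the error $n^{-1/2}$ in each estimated index. Theorems 3.2 to 3.4 need no knowledge of $s$, since one may always run the procedure with $s=3$.

## 4. Summarizing remarks

In dense networks and long panels, the error distribution need not be specified in order to estimate the regression coefficient at the parametric rate. A profile B-spline fit with one cross-fitted correction attains the information bound, and $\hat\Omega$ yields valid Wald intervals. Not knowing the link has no first-order cost for an individual fixed effect. Not knowing the fixed effects does not change the rate for the link.

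The results require bounded indices and independent errors, so they cover neither sparse networks nor dynamic panels. We do not claim that $s\ge3$ is necessary. The fold proportions and the trimming rule were chosen for the asymptotic analysis, and their finite-sample performance has not been examined.

## Appendix: Proofs

Constants $c,C>0$ may change from line to line. We write $x\lesssim y$ if $x\le Cy$ with probability tending to one, and $x\preceq y$ if $x\le L^Cy$ with probability tending to one. Such bounds are uniform over the nodes, vectors and functions in the statement. Note that $|\bar A|\preceq n^{-1/2}$.

The symbol $|\cdot|$ denotes the Euclidean norm, $|\cdot|_\infty$ the supremum norm, and $|\varphi|_J$ the norm of $L_2(J,du)$. An average over all partners of node $i$ is written $\operatorname{ave}_j$. For fold $k$ put $\chi_e=1\{e\in E_k\}/\pi_k$ and
$$
\langle y,y'\rangle_k=N^{-1}\sum_e\chi_ey_ey'_e,\qquad \|y\|_k^2=\langle y,y\rangle_k,\qquad \|y\|_{k,x}=\|y\,1\{x\in\mathcal U(x)\}\|_k .
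$$
The *design* consists of the $\omega_i$, the $\zeta_e$ and the fold labels.

We use four standard facts. First, consider $m$ vectors $y$ determined by the design and the outcomes outside $E_k$. By Hoeffding's inequality, simultaneously for all of them,
$$
\Big|\sum_{e\in E_k}\varepsilon_ey_e\Big|\lesssim(L+\log m)^{1/2}\Big(\sum_{e\in E_k}y_e^2\Big)^{1/2}. \tag{A.1}
$$

Second, only $O(n^3)$ pairs of dyads share a node. Hence any vector-valued function $\Psi_e$ of $(\omega_i,\omega_j,\zeta_e,\chi_e)$, symmetric in the network case, satisfies
$$
E\Big|N^{-1}\sum_e\Psi_e-E\Psi\Big|^2\le Cn^{-1}E|\Psi|^2. \tag{A.2}
$$
By truncation, the law of large numbers follows for integrable functions of $(\omega_i,\omega_j,\zeta_e)$.

Third, let $\mathcal U$ be an interval with length bounded above and below. Comparing $\varphi$ with its Taylor polynomials on subintervals of length about $h=n^{-1/6}$ gives, for $j\le2$,
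$$
|\varphi'|_{\mathcal U}\lesssim h^{-1}|\varphi|_{\mathcal U}+h^2|\varphi'''|_\infty,\qquad
\sup_{\mathcal U}|\varphi^{(j)}|\lesssim h^{-j-1/2}|\varphi|_{\mathcal U}+h^{3-j}|\varphi'''|_\infty . \tag{A.3}
$$

Fourth, every $\varphi\in\mathcal S_K$ satisfies the inverse inequalities
$$
|\varphi'|_{\mathcal U}\lesssim K|\varphi|_{\mathcal U},\qquad |\varphi''|_{\mathcal U}\lesssim K|\varphi'|_{\mathcal U},\qquad |\varphi'|_\infty\lesssim K^{1/2}|\varphi'|_{\mathcal U}. \tag{A.4}
$$
There is also $g_K\in\mathcal S_K$ with $\sup_{\mathcal U}|g^{(j)}-g_K^{(j)}|\lesssim K^{j-s}$ for $j=0,1$ (Schumaker, 1981, Chapter 6).

Only the values of $g$ near the closure of $O$ matter. We redefine it elsewhere so that $G=g^{-1}$ is defined on $\mathbb R$, is affine on each side of $[0,1]$, satisfies $c\le G'\le C$, and has bounded second and third derivatives.

**Proof of Proposition 3.1.** The gap condition makes $O=\operatorname{supp}(W)+(-2\ell,2\ell)$ an interval. We have $f(u)\ge cE(2\ell-|W-u|)_+$ in both cases, and this lower bound is continuous and positive on $O$. The conditional densities are bounded because $v_2$, $v_1$ or $v$ has a bounded conditional density. Thus Assumption 2 holds.

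Let $Z^Tb+\varphi(U)$ be additive. The function $\varphi$ is locally integrable on $O$. In case (a), for almost every $(\xi_1,\xi_2,\zeta)$, the map $(v_1,v_2)\mapsto\varphi(W+v_1+v_2)$ is almost everywhere a function of $v_1$ plus a function of $v_2$. Its mixed distributional derivative vanishes, so $\varphi$ is affine on $W+(-2\ell,2\ell)$. In case (b), conditioning on $(\omega_1,\omega_2,Z)$ shows that $\varphi$ is constant on this interval.

These intervals cover the connected set $O$, so $\varphi(u)=c_0+c_1u$ almost everywhere on $O$. Then $c_1X+Z^T(c_1\theta_0+b)$ is additive, which forces $c_1=0$ and $b=0$. ∎

For a dyad variable $y$, let $y^\perp=y-E(y|\omega_1)-E(y|\omega_2)+Ey$. This is its residual after projection on the additive variables.

**Lemma A.1.** *There is $c>0$ such that, for all $b$ and $\varphi$,*
$$
E[\{(Z^Tb+\varphi(U))^\perp\}^2]\ge c\{|b|^2+\operatorname{var}\varphi(U)\}.
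$$
*Consequently, the subspace defining $\tilde Z$ is closed and $\Omega_0$ is positive definite. Moreover,*
$$
E\{w(U)\tilde Z|\omega_1\}=E\{w(U)\tilde Z|\omega_2\}=E(\tilde Z|U)=0 .
$$

**Proof.** Let $T_l\varphi=E\{\varphi(U)|\omega_l\}$ for $l=1,2$. On functions supported in a compact $J\subset O$, the operator $T_l$ has the bounded kernel $f(u|\omega_l)/f(u)$, so it is Hilbert–Schmidt. If $\varphi$ vanishes on $J$, the conditional Cauchy–Schwarz inequality gives
$$
E(T_l\varphi)^2\le C\operatorname{Leb}(O\setminus J)\,E\varphi^2(U).
$$
So $T_l$ is a norm limit of compact operators, and is compact.

Suppose the inequality fails. Take $b_m,\varphi_m$ with $E\varphi_m(U)=0$, $|b_m|^2+E\varphi_m^2(U)=1$ and $(Z^Tb_m+\varphi_m(U))^\perp\to0$. Along a subsequence, $b_m$, $T_1\varphi_m$ and $T_2\varphi_m$ converge. Then
$$
\varphi_m(U)=(Z^Tb_m+\varphi_m(U))^\perp-b_m^TZ^\perp+T_1\varphi_m+T_2\varphi_m
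$$
converges in $L_2$. The limit contradicts Assumption 4.

Closedness follows from the case $b=0$. Positive definiteness follows because $w(U)$ is bounded above and below. The last identities are the normal equations of the projection. ∎

The next lemma transfers this inequality to the sample. It allows the indices to be perturbed in a way that depends arbitrarily on the data.

**Lemma A.2.** *Let $x$ be any random vector with $|x-U|_\infty\preceq n^{-1/2}$, let $\mathcal U=\mathcal U(x)$, and let $J\subset O$ be a compact interval. With probability tending to one, $J\subset\mathcal U\subset O+[-2r,2r]$. For every fold $k$, node $i$, $\Delta\in\mathcal L$ and absolutely continuous $\varphi$,*
$$
\|\Delta\|_k\lesssim\|\Delta\|_{\mathcal L},\qquad
\operatorname{ave}_j\chi_{ij}\varphi^2(x_{ij})1\{x_{ij}\in\mathcal U\}\lesssim|\varphi|_{\mathcal U}^2+r^2|\varphi'|_{\mathcal U}^2, \tag{A.5}
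$$
$$
\|\Delta\|_{\mathcal L}+|\varphi|_J+L^{-1/2}|\varphi|_{\mathcal U}\lesssim\|\Delta+\varphi(x)\|_{k,x}+r|\varphi'|_{\mathcal U}. \tag{A.6}
$$
*Let $\varphi^\flat$ equal the mean of $\varphi$ on each cell of $\mathcal U$, and zero elsewhere. Then*
$$
\big\|\{\Delta+\varphi(x)\}1\{x\in\mathcal U\}-\Delta-\varphi^\flat(U)\big\|_k
\lesssim o_p(1)\|\Delta\|_{\mathcal L}+n^{-1/50}|\varphi|_{\mathcal U}+r|\varphi'|_{\mathcal U}. \tag{A.7}
$$

**Proof.** *Counts.* Given $\omega_i$, the pairs $(\chi_{ij},U_{ij})$ are i.i.d. in $j$. Hoeffding's inequality on a grid of endpoints, together with monotonicity, gives
$$
\max_i\sup_I\big|\operatorname{ave}_j\chi_{ij}1\{U_{ij}\in I\}-P(U_{ij}\in I|\omega_i)\big|\preceq n^{-1/2}, \tag{A.8}
$$
where $I$ ranges over intervals. The same holds with $\chi\equiv1$. Averaging over $i$ and using Hoeffding's inequality again, the overall frequencies differ from $P(U\in I)$ by $\preceq n^{-1/2}$. Since the conditional densities are bounded, these statements remain true for the frequencies of $x$.

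Now $r/L$ exceeds $n^{-1/2}$ by a power of $n$. So every cell meeting a given compact subset of $O$ is heavy, and the inclusions for $\mathcal U$ follow. In every fold, the $\chi$-weighted frequency of $x$ in a cell is:

- at most $Cr$, also among the partners of any single node;
- at least $r/(2L)$ if the cell lies in $\mathcal U$;
- at least $cr$ if the cell meets $J$.

On a cell $I$ of $\mathcal U$ we have $\sup_I|\varphi-\varphi^\flat|^2\le r|\varphi'|_I^2$. These facts give (A.5), and also
$$
|\varphi|_J+L^{-1/2}|\varphi|_{\mathcal U}\lesssim\|\varphi(x)\|_{k,x}+r|\varphi'|_{\mathcal U}. \tag{A.9}
$$

Since $J$ is arbitrary, $\max_i\operatorname{ave}_j\chi_{ij}1\{x_{ij}\notin\mathcal U\}=o_p(1)$. Hence $\|\Delta1\{x\notin\mathcal U\}\|_k\le o_p(1)\|\Delta\|_{\mathcal L}$.

Next, $\varphi^\flat(x_e)\ne\varphi^\flat(U_e)$ only if $U_e$ is within $|x-U|_\infty$ of a cell boundary. At each boundary this has frequency $\preceq n^{-1/2}$. The squared jumps of $\varphi^\flat$ sum to at most $4|\varphi|_{\mathcal U}^2/r$. Thus
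$$
\|\varphi^\flat(x)-\varphi^\flat(U)\|_k^2\preceq n^{-1/20}|\varphi|^2_{\mathcal U},
$$
and (A.7) follows.

*Additive vectors.* Call $(c_0+\alpha_i+\alpha_j)$, with $\alpha$ centered, an additive vector. Its mean square over all dyads is of exact order $c_0^2+n^{-1}\sum\alpha_i^2$. Let $1_i$ be the $i$th unit vector. The matrix
$$
\sum_e(\chi_e-1)(1_i+1_j)(1_i+1_j)^T
$$
is a sum of independent centered terms of norm at most $2L$, with total variance of norm at most $CLn$. By the matrix Bernstein inequality (Tropp, 2012), its norm is $\preceq n^{1/2}$. So the squared norm $\|\cdot\|_k^2$ of an additive vector is also of exact order $c_0^2+n^{-1}\sum\alpha_i^2$.

*The lower bound.* Let $\Phi_e$ consist of $Z_e$ and the variables $r^{-1/2}1\{U_e\in I\}$, for the cells $I$ meeting $O$. Then $|\Phi|^2+|\Phi^\perp|^2\le C/r$. The variable $y=Z^Tb+\varphi^\flat(U)$ equals $\gamma^T\Phi$, where $|\gamma|^2\le|b|^2+|\varphi|_{\mathcal U}^2$.

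By (A.2), the Gram matrices of $\Phi^\perp$ and of $\Phi-E\Phi$ under $\langle\cdot,\cdot\rangle_k$ differ from their expectations by $\preceq r^{-1}n^{-1/2}=n^{-1/20}$ in Frobenius norm. Since $E(\Phi_{ij}^\perp|\omega_i)=0$, we also have
$$
n^{-1}\sum_i|\operatorname{ave}_j\chi_{ij}\Phi^\perp_{ij}|^2\preceq(rn)^{-1}.
$$
Hence the sample projection of $y^\perp=\gamma^T\Phi^\perp$ on the additive vectors has norm $\preceq(rn)^{-1/2}|\gamma|$.

The vector $\Delta+\varphi^\flat(U)-y^\perp$ is additive. Put $c_0=\int\varphi^\flat f$. Lemma A.1 and the two Gram approximations give
$$
|b|+\|\varphi^\flat(U)-c_0\|_k\lesssim\|\Delta+\varphi^\flat(U)\|_k+n^{-1/50}|\varphi|_{\mathcal U}.
$$
By the triangle inequality, the right side also bounds the norm of the additive vector $(c_0+\alpha_i+\alpha_j)$. It therefore bounds $\|\Delta\|_{\mathcal L}$.

Let $\rho$ be the right side of (A.6). By (A.7), we obtain $\|\Delta\|_{\mathcal L}\lesssim\rho+n^{-1/50}|\varphi|_{\mathcal U}$. By (A.5), the left side of (A.9) is $\lesssim\rho+\|\Delta\|_{\mathcal L}$. Since $n^{-1/50}L^{1/2}\to0$, these two bounds yield (A.6). ∎

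**Lemma A.3.** *The output of Step 1 satisfies $\|p-\mu\|_1\preceq n^{-1/2}$.*

**Proof.** Put $\delta=Ln^{-1/2}$. The range of $\Pi$ has dimension at most $n+d+1$. The ordering of the entries of a vector in this range, including ties, is determined by the signs of at most $N^2$ linear forms. So there are at most $(CN^2)^{n+d+1}$ orderings.

For a given ordering, a monotone vector with entries in $\{0,1/n,\dots,1\}$ is determined by $n$ cut points. Hence all possible $p^t$ lie within $1/n$, entrywise, of a design-measurable set of logarithmic size $O(nL)$. Writing $d_t=\|p^t-\mu\|_1$, we obtain from (A.1) that
$$
|\langle\varepsilon,p^t-\mu\rangle_1|+|\langle\varepsilon,G(p^t)-G(\mu)\rangle_1|\lesssim\delta d_t+\delta^2. \tag{A.10}
$$

Isotonic residuals sum to zero on each level set of the fit, so $\langle Y-p^t,G(p^t)\rangle_1=0$. They have a nonpositive inner product with every nondecreasing function of $x^t$, so $\langle Y-p^t,x^t\rangle_1\le0$. Since $\eta=G(\mu)$ and $G'\ge c$,
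$$
\langle Y-p^t,\eta-x^t\rangle_1\ge\langle Y-p^t,G(\mu)-G(p^t)\rangle_1\ge cd_t^2-C\delta^2 .
$$

Also $E\|\Pi\varepsilon\|_1^2\le CL/n$, so $\|\Pi(Y-p^t)\|_1^2\lesssim d_t^2+\delta^2$. The vector $\eta-x^t$ lies in the range of $\Pi$. For large $n$ it follows that
$$
\|x^{t+1}-\eta\|_1^2\le\|x^t-\eta\|_1^2-L^{-1}(cd_t^2-C\delta^2).
$$
Summing over $t<n$ gives $\min_td_t\lesssim\delta$. Let $t^*$ attain this minimum. The choice of $p$ implies
$$
\|p-\mu\|_1^2\le d_{t^*}^2+2\langle\varepsilon,p-p^{t^*}\rangle_1 ,
$$
and (A.10) now gives $\|p-\mu\|_1\lesssim\delta$. ∎

**Proof of Theorem 3.1.** A cubic spline quasi-interpolant of $G$ is within $Cn^{-1/2}$ of $G$. For large $n$ it satisfies the constraints of Step 2. Comparing the minimizer with this spline and the true $(\theta_0,a)$, and using Lemma A.3, we get $\|\bar H(p)-\bar\eta\|_1\preceq n^{-1/2}$.

Put $\varphi(u)=u-\bar H(g(u))$. Its first three derivatives are $\preceq1$. Since $\bar H'\le L$,
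$$
\|\bar\eta-\eta+\varphi(\eta)\|_1=\|\bar\eta-\bar H(\mu)\|_1\preceq n^{-1/2}.
$$
By (A.3), $r|\varphi'|_{\mathcal U}\preceq n^{-17/60}|\varphi|_{\mathcal U}+n^{-47/60}$. So (A.6) with $x=\eta$ gives
$$
\|\bar\eta-\eta\|_{\mathcal L}\preceq n^{-1/2}. \tag{A.11}
$$

It follows that $\|\varphi(\eta)\|_1\preceq n^{-1/2}$. Hence $\|\varphi(x)\|_1\preceq n^{-1/2}$ for any $x$ as in Lemma A.2. A second use of (A.6), with $\Delta=0$, gives $|\varphi|_{\mathcal U(x)}\preceq n^{-1/2}$. We have $|\bar g-g|\le L|\varphi|$ pointwise, and the first three derivatives of $\bar g$ are $\preceq1$. By (A.3), on $\mathcal U=\mathcal U(x)$,
$$
|\bar g-g|_{\mathcal U}\preceq n^{-1/2},\quad|\bar g'-g'|_{\mathcal U}\preceq n^{-1/3},\quad
\sup_{\mathcal U}|\bar g^{(j)}-g^{(j)}|\preceq n^{-(5-2j)/12}\quad(j\le2). \tag{A.12}
$$

We turn to Step 3. Let $\delta_j=\bar a_j-a_j$. Let $J_\kappa$ be the set of points of $O$ at distance at least $\kappa$ from its ends. By (A.8), we can fix $\kappa>0$ so that, for every $i$, at most one eighth of its partners in $E_2$ have $\eta_{ij}\notin J_{3\kappa}$.

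Call $j$ exceptional if $|\delta_j|>\kappa/2$. By (A.11), the number of exceptional nodes is $\preceq1$. Every other $j$ satisfies $|\bar\eta_{ij}-\delta_i-\eta_{ij}|\le\kappa$.

Suppose that a nonexceptional $j$ has $\eta_{ij}$ to the right of $J_\kappa$. Then every nonexceptional partner ranked above $j$ has its index to the right of $J_{3\kappa}$. So $j$ is in the top quarter and is discarded. The left end is treated in the same way. Thus every nonexceptional $j\in\mathcal J_i$ has $\eta_{ij}\in J_\kappa\subset\mathcal U(\eta)$.

At $t_i=-\delta_i$, the summand in Step 3 equals
$$
\varepsilon_{ij}+(g-\bar g)(\eta_{ij})+\big\{\bar g(\eta_{ij})-\bar g\big(\eta_{ij}+Z_{ij}^T(\bar\theta-\theta_0)+\delta_j\big)\big\}.
$$
The set $\mathcal J_i$ has at least $cn/L$ elements and does not depend on the outcomes in $E_2$. We bound the averages of the three terms over $\mathcal J_i$.

- The first is $\preceq n^{-1/2}$ by (A.1).
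- The second is $\preceq n^{-1/2}$ by (A.5) and (A.12). The exceptional nodes contribute $\preceq n^{-1}$, since $|\bar g-g|\preceq1$ on bounded sets.
- The third is $\preceq n^{-1/2}$ by (A.11) and $\bar g'\le L$.

Since $\bar g'\ge1/L$, the root satisfies $|t_i+\delta_i|\preceq n^{-1/2}$, uniformly in $i$. Centering preserves this bound. ∎

From now on $\mathcal U=\mathcal U(\tilde\eta)$, and $\mathcal F$ is generated by the design and the outcomes in $E_1\cup E_2$. By Theorem 3.1, Lemma A.2 and (A.12) apply with $x=\tilde\eta$. In particular, uniformly over retained dyads,
$$
\bar g'(\tilde\eta_e)=F'(U_e)+o_p(1),\qquad\sigma_e^2=\mu_e(1-\mu_e)+o_p(1). \tag{A.13}
$$
So the norm of $(\cdot,\cdot)_k$ is equivalent to $\|\cdot\|_{k,\tilde\eta}$. By (2.1), (A.5) and (A.12), on the retained dyads,
$$
Y=M(\Delta^0,g_K)+R+\varepsilon+B_K,\qquad \|R\|_{k,\tilde\eta}\preceq n^{-5/6},\qquad |B_K|_\infty\lesssim K^{-s}+n^{-4/3}. \tag{A.14}
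$$

**Lemma A.4.** *For $K\le n^{2/5}$, every fold $k$ and all $(\Delta,\varphi)\in\mathcal L\times\mathcal S_K$,*
$$
\|\Delta\|_{\mathcal L}+|\varphi|_J+L^{-1/2}|\varphi|_{\mathcal U}\lesssim\|M(\Delta,\varphi)\|_{k,\tilde\eta}. \tag{A.15}
$$
*Hence $\mathcal P_{k,K}$ is a well-defined linear map. If a linear functional satisfies $|\lambda(\Delta,\varphi)|\le\rho\|M(\Delta,\varphi)\|_{k,\tilde\eta}$, then*
$$
\lambda(\mathcal P_{k,K}\,y)=(q_\lambda,y)_k
$$
*for a vector $q_\lambda$ in the range of $M$ with $\|q_\lambda\|_{k,\tilde\eta}\lesssim\rho$.*

**Proof.** Apply (A.6) to $\varphi/\bar g'$. By (A.4), $r|(\varphi/\bar g')'|_{\mathcal U}\preceq n^{-1/20}|\varphi|_{\mathcal U}$, and this term is absorbed into the left side. The last claim is the Riesz representation on the range of $M$. ∎

**Lemma A.5.** *For any $\mathcal F$-measurable family of at most $n^2$ vectors $q$, simultaneously,*
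$$
|(q,\hat R-R)_0|\preceq n^{-22/21}\|q\|_{0,\tilde\eta}.
$$

**Proof.** For $k=3,4$, (A.14) gives
$$
(\Delta^{(k)}-\Delta^0,\ g_{(k)}-g_{K_1})=\mathcal P_{k,K_1}(R+B_{K_1})+\mathcal P_{k,K_1}\varepsilon .
$$
Measure pairs by $\|\Delta\|_{\mathcal L}+|\varphi|_{\mathcal U}$. Since $K_1^{-s}\le n^{-6/7}$, Lemma A.4 shows that the first term has norm $\preceq n^{-5/6}$.

Consider polynomially many linear functionals, chosen without using the outcomes in $E_k$. By Lemma A.4 and (A.1), a functional of norm $\rho$ takes a value $\preceq\rho/n$ at the second term. Therefore
$$
|\lambda(\Delta^{(k)}-\Delta^0,\ g_{(k)}-g_{K_1})|\preceq\rho\,n^{-5/6}. \tag{A.16}
$$

Evaluation of $\Delta$ at a dyad has norm at most $Cn^{1/2}$, so $|\Delta^{(3)}|_\infty\preceq n^{-1/3}$. Expand the noise term in an orthonormal basis of $\mathcal S_{K_1}$. Since $K_1\lesssim n^{2/7}$,
$$
|g_{(3)}-g_{K_1}|_{\mathcal U}\preceq n^{-5/6}+K_1^{1/2}n^{-1}\preceq n^{-5/6}.
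$$
By (A.4), (A.5) and $K_1^{1-s}\le n^{-4/7}$,
$$
\|(g_{(3)}'-g')(\tilde\eta)\|_{0,\tilde\eta}\preceq n^{-23/42},\qquad\sup_{\mathcal U}|g_{(3)}'-g'|\preceq n^{-17/42}.
$$
Together with (A.12), this shows that $|Q_e|\preceq n^{-1/4}$ on the retained dyads.

With all functions evaluated at $\tilde\eta$, we have
$$
\hat R-R=Q(\Delta^{(4)}-\Delta^0)+\tfrac12\bar g''\Delta^0(\Delta^{(3)}-\Delta^0)+(g_{(3)}'-g')\Delta^0+\tfrac12(\bar g''-g'')(\Delta^0)^2 .
$$
Take $\|q\|_{0,\tilde\eta}=1$ and consider the four terms in turn.

- The functional $\Delta\mapsto(q,Q\Delta)_0$ does not use the outcomes in $E_4$ and has norm $\preceq n^{-1/4}$. By (A.16), the first term contributes $\preceq n^{-13/12}$.
- The functional $\Delta\mapsto(q,\bar g''\Delta^0\Delta)_0$ is $\mathcal F$-measurable and has norm $\preceq n^{-1/2}$. The second term contributes $\preceq n^{-4/3}$.
- By the Cauchy–Schwarz inequality, the third term contributes $\preceq n^{-23/42-1/2}=n^{-22/21}$.
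- By (A.12), the fourth term contributes $\preceq n^{-13/12}$. ∎

Since $K_0^{-s}\lesssim n^{-6/5}$, (A.14) and Lemmas A.4 and A.5 give the following expansion for the first fit in Step 5. Simultaneously for up to $n^2$ functionals $\lambda$ that are $\mathcal F$-measurable,
$$
\big|\lambda\{\mathcal P_{0,K_0}(Y-\hat R)\}-\lambda(\Delta^0,g_{K_0})-(q_\lambda,\varepsilon)_0\big|\preceq n^{-22/21}\|q_\lambda\|_{0,\tilde\eta}. \tag{A.17}
$$

**Proof of Theorem 3.2.** By (A.15), each coordinate of $b$ has $\|q_\lambda\|_{0,\tilde\eta}\lesssim1$. So (2.4) and (A.17) give
$$
\hat\theta-\theta_0=\hat\Omega^{-1}(V,\varepsilon)_0+o_p(n^{-1}). \tag{A.18}
$$

Put $V^*=F'(U)\tilde Z$. We show that $\|V-V^*\|_{0,\tilde\eta}=o_p(1)$, arguing coordinatewise. Let $\mathcal N$ be the set of vectors $M(\Delta,\varphi)$ with $b=0$, and let $P$ be the $(\cdot,\cdot)_0$-projection on $\mathcal N$. Then
$$
V-V^*=(I-P)\{\bar g'(\tilde\eta)Z-V^*\}-PV^* .
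$$

By (A.13), the vector in braces equals
$$
F'(U)\{\alpha_1^*(\omega_i)+\alpha_2^*(\omega_j)+\psi^*(U)\}+o_p(1).
$$
Given $\delta>0$, choose a smooth compactly supported $\psi$ with $E(\psi-\psi^*)^2(U)\le\delta^2$. Let $\alpha$ be the centered vector of the values $\alpha^*(\omega_i)$. Let $\varphi\in\mathcal S_{K_0}$ approximate the Lipschitz function $g'\psi$ uniformly. By the law of large numbers, the resulting element of $\mathcal N$ is within $C\delta+o_p(1)$ of the vector in braces. Hence the first term is $o_p(1)$.

For the second term, take $M(\Delta,\varphi)\in\mathcal N$ of norm one and put $\varphi_1=\varphi/\bar g'$. By (A.15) and (A.4),
$$
\|\Delta\|_{\mathcal L}\lesssim1,\qquad|\varphi_1|_{\mathcal U}\lesssim L^{1/2},\qquad r|\varphi_1'|_{\mathcal U}\preceq n^{-1/20}.
$$
By (A.13) and (A.7), uniformly over such vectors,
$$
(V^*,M(\Delta,\varphi))_0=\langle w(U)\tilde Z,\Delta\rangle_0+\langle w(U)\tilde Z,\varphi_1^\flat(U)\rangle_0+o_p(1).
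$$

Since $w(U)\tilde Z$ has conditional mean zero given either node,
$$
n^{-1}\sum_i\{\operatorname{ave}_j\chi_{ij}w(U_{ij})\tilde Z_{ij}\}^2=O_p(n^{-1}).
$$
So the first inner product is $O_p(n^{-1/2})$. The vector with entries $r^{-1/2}w(U)\tilde Z1\{U\in I\}$, indexed by the cells, has mean zero and second moment at most $C/r$. By (A.2), the second inner product is $O_p\{L^{1/2}(rn)^{-1/2}\}$. Thus $PV^*$ has norm $o_p(1)$, which proves the claim.

The retained dyads of $E_0$ form a fraction $1-o_p(1)$ of all dyads, and $E|\tilde Z|^2<\infty$. The law of large numbers and (A.13) therefore give $\hat\Omega\to_p\Omega_0$.

Given $\mathcal F$, the errors in $E_0$ are independent and centered. A conditional variance calculation lets us replace $V_e/\sigma_e^2$ by $V^*_e/\{\mu_e(1-\mu_e)\}$ in $\sqrt N(V,\varepsilon)_0$, and restore the trimmed dyads of $E_0$, at a cost of $o_p(1)$. The contribution of $E_1,\dots,E_4$ to the sum in (3.1) has variance $O(1/L)$. With (A.18), this proves the expansion in (3.1).

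Given the design, the summands in (3.1) are independent, and the covariance matrix of their normalized sum tends to $\Omega_0$. The Lindeberg condition holds in probability because $E|\tilde Z|^2<\infty$. The normal limit follows. ∎

**Proof of Theorem 3.3.** Consider the larger experiment in which the design is also observed. Put $S_e=Z_e-\alpha(\omega_i)-\alpha(\omega_j)-\psi(U_e)$, which is bounded. Under (3.2), the success probabilities are
$$
\mu_e+N^{-1/2}F'(U_e)\,t^TS_e+O(N^{-1}),
$$
uniformly in $e$. The $\mu_e$ are bounded away from zero and one. So the log likelihood ratio equals
$$
\frac{t^T}{\sqrt N}\sum_e\frac{F'(U_e)}{\mu_e(1-\mu_e)}S_e\varepsilon_e-\frac12t^T\Omega_St+o_p(1),\qquad\Omega_S=E\{w(U)SS^T\}\ge\Omega_0 .
$$
The family is thus locally asymptotically normal. By the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2), the limit law of a regular estimator has $N(0,\Omega_S^{-1})$ as a convolution factor.

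Let $(\alpha,\psi)$ tend to $(\alpha^*,\psi^*)$ in $L_2$. Then $\Omega_S\to\Omega_0$. By Lévy's continuity theorem, $N(0,\Omega_0^{-1})$ is a factor as well.

Finally, $E\{w(U)\tilde ZS^T\}=\Omega_0$. By (3.1) and Le Cam's third lemma, $\sqrt N(\hat\theta-\theta_0)\to_dN(t,\Omega_0^{-1})$ under (3.2). So $\hat\theta$ is regular. ∎

**Proof of Theorem 3.4.** Let $q_i$ represent the functional $\alpha_i$. Since $|\alpha_i|\le n^{1/2}\|\Delta\|_{\mathcal L}$, we have $\|q_i\|_{0,\tilde\eta}\lesssim n^{1/2}$. By (A.17),
$$
\hat a_i-a_i=(q_i,\varepsilon)_0+o_p(n^{-1/2})
$$
uniformly in $i$. The uniform rate follows from (A.1).

A fraction $1-o_p(1)$ of the dyads containing $i$ are retained members of $E_0$. So (A.13) gives $D_i/\sum_jw(U_{ij})\to_p1$, and $D_i$ is of order $n$. Define
$$
q^\circ_e=\pi_0ND_i^{-1}\,\bar g'(\tilde\eta_e)\,1\{i\in e\}.
$$
Then $(q^\circ,M(\Delta,\varphi))_0-\alpha_i$ is a weighted average over partners $j$ of
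$$
Z_{ij}^Tb+\alpha_j+(\varphi/\bar g')(\tilde\eta_{ij}),
$$
with weights of order $1/n$. By (A.5) and (A.15), it is $\lesssim L^{1/2}\|M(\Delta,\varphi)\|_{0,\tilde\eta}$. Hence $q_i$ is within $CL^{1/2}$ of the projection of $q^\circ$ on the range of $M$.

The vector $1\{i\in e\}$ differs from an element of $\mathcal L$ by a constant of order $1/n$. So $q^\circ$ is within $C$ of the range of $M$. Consequently $\|q_i-q^\circ\|_{0,\tilde\eta}\lesssim L^{1/2}$, and
$$
\hat a_i-a_i=D_i^{-1}\sum_j\bar g'(\tilde\eta_{ij})\sigma_{ij}^{-2}\varepsilon_{ij}+o_p(n^{-1/2}),
$$
where the sum is over the retained dyads of $E_0$. Given $\mathcal F$, the terms are independent and bounded, with total variance $D_i\{1+o_p(1)\}$. The central limit theorem completes the proof. ∎

**Proof of Theorem 3.5.** By (A.14), $\hat g-g_{K_1}$ is the spline component of
$$
\mathcal P_{0,K_1}B_{K_1}+\mathcal P_{0,K_1}\varepsilon+\mathcal P_{0,K_1}(R-\hat R).
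$$
By (A.15), the first part has $L_2(J)$ norm $\lesssim K_1^{-s}+n^{-4/3}$.

Take an orthonormal basis of the restrictions of $\mathcal S_{K_1}$ to $J$. It has $O(K_1)$ elements. By (A.15), each coefficient functional has a representer of norm $\lesssim1$. Each coefficient of the second part therefore has conditional mean zero and variance $\lesssim N^{-1}$. By Lemma A.5, the coefficients of the third part are uniformly $o_p(N^{-1/2})$. Hence
$$
|\hat g-g|_J^2=O_p(K_1^{-2s}+K_1/N)=O_p(N^{-2s/(2s+1)}).\qquad∎
$$
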